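\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\Bun}{\mathcal{B}un}
\newcommand{\uBun}{\underline{\mathcal{B}un}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Bez}{Bez}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{\textbf{Parabolic Hecke eigensheaves\\ from a second order differential equation}}
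\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Donagi and Pantev on Hecke eigensheaves for rank two flat bundles on $\PP^1$ with five tame singularities. The proof covers any number $n\ge 3$ of singularities and every irreducible local system with non-scalar local monodromies. The eigensheaf is Drinfeld's Fourier transform of a symmetric power, and its generic rank is $2^{n-3}$. We deduce its descent to the moduli stack from the differential equation of a single section of the flat bundle, and its Hecke property from a cancellation in a Grothendieck group.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Donagi and Pantev \cite[Theorem~1]{DP}, which constructs Hecke eigensheaves for rank two flat bundles on the projective line with five punctures. We begin with the problem and its history. We then outline the method and state the result, which is somewhat stronger than theirs.

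\subsection{The conjecture}

Let $C=\PP^1$ over $\CC$, let $S=\{p_1,\dots,p_n\}\subset C$ with $n\ge3$, and put $U=C-S$. Two moduli stacks are attached to these data:
\begin{description}
\item[$\Bun$:] rank two bundles $V$ on $C$ with a line $\ell_i\subset V_{p_i}$ for each $i$;
\item[$\uBun$:] rank two bundles $V$ with nonzero vectors $v_i\in V_{p_i}$ and $\delta_i\in\det V_{p_i}$ for each $i$.
\end{description}
The second is a torsor over the first under the torus $T=\Gm^{2n}$ that rescales the $v_i$ and the $\delta_i$. A twisted $\cD$-module on $\Bun$ is a $\cD$-module on $\uBun$ that is $T$-equivariant against a rank one flat bundle on $T$, the \emph{twist}. Our modules will be regular holonomic, and we describe them by their perverse sheaves. A point of $\Bun$ is \emph{very stable} if it has no nonzero nilpotent logarithmic Higgs field whose residues preserve the lines $\ell_i$.

\subsubsection{Hecke eigensheaves}

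The Hecke stack classifies pairs $(V\subset V',x)$, where $x\in U$, the quotient $V'/V$ has length one and is supported at $x$, and $V$ and $V'$ carry the same $v_i,\delta_i$. Let $p$ and $q$ send this pair to $V'\in\uBun$ and to $(V,x)\in\uBun\times U$. The basic Hecke functor is
\[
\sH=q_*p^*[1].
\]
It is the case $\rho=\mathrm{st}$ of the functors $\sH^\rho$ attached to representations $\rho$ of $GL_2$.\footnote{In \cite{DP} the roles of $V$ and $V'$ are exchanged; the involution $V\mapsto V^\vee$ converts one convention into the other. The Hecke functors on $\uBun$, like the eigenvalue, live over $U$. An identity over $C$ results by taking the minimal extension of both sides.} The tamely ramified geometric Langlands conjecture predicts that a rank two local system $E$ on $U$ has a \emph{Hecke eigensheaf}, that is, a sheaf $K\neq0$ with
\[
\sH^\rho(K)\cong K\boxtimes\rho(E)\qquad\text{for every irreducible }\rho .
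\]
For an $SL_2$-local system, $K$ should live on the corresponding stack of $PGL_2$-bundles.

\subsubsection{Literature}

Drinfeld \cite{Dr83,Dr87} built automorphic sheaves for $GL_2$ over finite fields as Radon transforms of symmetric powers of $E$, and Laumon \cite{Lau} recast the construction in terms of Fourier transforms. It yields a sheaf on a space of bundles \emph{with a section}, and the difficulty is to show that the section can be forgotten. Drinfeld does this by a study of vanishing cycles. Frenkel, Gaitsgory and Vilonen \cite{FGV} extend the sheaf to coherent sheaves with torsion and compare Euler characteristics for different local systems. Heinloth \cite{Hei} adapts their method to unipotent ramification.

For $n=4$ see Arinkin \cite{Ari} and uit de Bos \cite{uB}. For general $n$, a description of the eigensheaf as a Radon transform is attributed to Arinkin in \cite[\S6.3]{Mat}. Donagi and Pantev treat $n=5$ by non-abelian Hodge theory, through a detailed study of a quartic del Pezzo surface and its Hecke correspondence. F\ae rgeman \cite{Fae} obtains coherent eigensheaves for all reductive groups by Kac--Moody localization, without addressing their holonomicity or rank.

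The idea closest to our descent argument is Frenkel's \cite[\S6]{Fre}. He observed that for opers on $\PP^1$, Drinfeld's Radon transform is Sklyanin's separation of variables \cite{Skl}; see also \cite{DT}. Reaching other local systems through opers with extra singularities is an idea that goes back to Beilinson and Drinfeld, and it is used in \cite{Fae}.

\subsection{The program}

We keep Drinfeld's sheaf and change the way its properties are proved. Let $R_m$ be the space of polynomials of degree at most $m$. The symmetric power of $E$ gives a simple sheaf $W_m$ on $R_m$. Its Fourier transform $\Phi_m$ lives on $R_m^\vee$, which parametrizes bundles with a nowhere vanishing section. There are three steps.
\begin{enumerate}
\item A count of factorizations of polynomials shows that $\Phi_m$ is a local system of rank $2^{n-3}$ over the very stable locus.
\item To forget the section, it suffices to show that $\Phi_m$ has no monodromy around the one divisor where the section acquires a zero. The second order equation of a section of the flat bundle becomes a first order equation for a generator of the Fourier transform. That equation is solved by the square of a resultant, which is single valued.
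\item The Clebsch--Gordan sequence gives the Hecke property in the Grothendieck group, up to a difference of two simple sheaves. These two sheaves are forced to cancel.
\end{enumerate}
The sheaves $W_m,\Phi_m$ and Lemmas~\ref{lem:W} and~\ref{lem:CG} are due to Drinfeld, Deligne and Laumon. The use of Euler characteristics to detect local systems, and the reduction to the basic Hecke functor, follow \cite{FGV}. The first half of the proof of Proposition~\ref{prop:pde} is a form of Sklyanin's computation. We have not found elsewhere the count in step 1, the descent argument in step 2, or the cancellation in step 3. They remove the need for vanishing cycles, sheaves with torsion, affine Lie algebras and harmonic bundles.

\subsection{Results}

\begin{thm}\label{thm:main}
Let $E$ be an irreducible rank two local system on $U$ whose monodromy around each $p_i$ is not scalar, and let $\alpha_i,\beta_i$ be the eigenvalues of this monodromy, in either order. There is a perverse sheaf $\Aut_E$ on $\uBun$, simple on each component, such that:
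\begin{itemize}
\item[(a)] $\Aut_E$ is a Hecke eigensheaf with eigenvalue $E$;
\item[(b)] its twist has monodromy $\beta_i/\alpha_i$ in $v_i$ and $\alpha_i$ in $\delta_i$;
\item[(c)] over the very stable locus it is a local system of rank $2^{n-3}$.
\end{itemize}
If $\det E$ is trivial, then $\Aut_E$ descends to a Hecke eigensheaf on the stack of $PGL_2$-bundles.
\end{thm}

\begin{cor}[{\cite[Theorem~1]{DP}}]\label{cor:DP}
Let $n=5$, and let $\mathbb V$ be a generic, purely imaginary, tame flat $GL_2$-bundle or $SL_2$-bundle on $(C,S)$. Then $\mathbb V$ has a Hecke eigensheaf on the stack of quasi-parabolic $GL_2$-bundles, respectively $PGL_2$-bundles. It is a twisted $\cD$-module, with twist determined by the eigenvalues of the residues of $\mathbb V$, and on the very stable locus it is a flat bundle of rank $4$.
\end{cor}

\begin{proof}
The hypothesis of \cite[\S1.4.1]{DP} has two parts. First, the eigenvalues of each residue are real and do not differ by an integer. So the local monodromies are not scalar. Second, $\mathbb V$ corresponds to a Higgs bundle with nilpotent residues and smooth spectral curve. The local system is therefore semisimple. If it split, so would the Higgs bundle, and the spectral curve would have two branches meeting over $S$. So it is irreducible, and Theorem~\ref{thm:main} applies.
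\end{proof}

Donagi and Pantev also describe a Higgs bundle underlying their eigensheaf \cite[Theorem~4]{DP}. We neither use nor reprove that description.

\subsubsection{Organization}

Section~\ref{sec:ops} lists the general results we quote, and Section~\ref{sec:moduli} sets up the moduli spaces. Steps 1, 2 and 3 are carried out in Sections~\ref{sec:sym}, \ref{sec:descent} and~\ref{sec:hecke}.

\section{Sheaves and natural operations}\label{sec:ops}

In this section we fix conventions and state four standard results.

Sheaves are constructible with complex coefficients, and functors are derived unless we write $R^0$. On a smooth stack we shift the perverse $t$-structure so that local systems in degree zero are perverse. \emph{Simple} means simple perverse. On a smooth stack of finite type, the Grothendieck group is free on the classes $[K]$ of simple sheaves. A \emph{connected submersion} is a smooth surjective representable morphism with connected fibers. We write $\cK_c$ for the rank one local system on $\Gm$ with monodromy $c$.

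\begin{description}
\item[(S1)] \cite[4.2.5, 4.2.6]{BBD} If $g$ is a connected submersion, then $g^*$ is fully faithful on perverse sheaves and preserves simplicity. If $g$ is a $\PP^1$-bundle and $P$ is simple and is not a pullback under $g$, then $g_*P[1]$ is perverse.

\item[(S2)] \cite[\S9.7]{KS} The Euler characteristics of the stalks of a perverse sheaf determine its characteristic cycle. Hence, on a smooth variety, a perverse sheaf for which they all equal $k$ is a local system of rank $k$.

\item[(S3)] \cite[\S\S6--7]{Bry}, \cite[\S\S3.7, 10.3]{KS} Let $R$ be a vector space of dimension $N$, and let $K$ be a sheaf on $R$ that is locally constant along the orbits of dilation. Its Fourier transform $\widehat K$ on $R^\vee$ has stalks
\[
\widehat K_\xi=R\Gamma_c(\{\operatorname{Re}\xi\le0\},K)[N].
\]
The transform preserves simplicity and inverts the monodromy along the orbits of dilation. It is defined for vector bundles too, and commutes with tensoring by local systems on the base. For an embedding of vector bundles $\mu:R\to R'$ of corank one, with transpose $r$,
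\[
\widehat{\mu_*K}\cong r^*\widehat K[1],\qquad \widehat{\mu^*K'}\cong r_!\widehat{K'}[1].
\]
Finally, let $f_j$ and $\xi_j$ be dual coordinates. For a module $M$ over the Weyl algebra of $R$, let $\widehat M$ be the same vector space, with $\xi_j$ acting as $-\partial/\partial f_j$ and $\partial/\partial\xi_j$ acting as $f_j$. This operation preserves holonomicity. If $M$ is the regular holonomic module with de Rham complex $K$, then $\widehat M$ is the regular holonomic module with de Rham complex $\widehat K$.

\item[(S4)] (Geometric Satake \cite{MV}; see also \cite[\S1]{FGV}.) The $k$-fold iterate of $\sH$ is equivariant for the permutations of $U^k$. Its restriction to the diagonal is $\sH^{\mathrm{st}^{\otimes k}}$, compatibly with the action of $\mathfrak S_k$. The functor $\sH^{\det}$ is pullback under $(V,x)\mapsto V(x)$. The analogous statements hold for $PGL_2$-bundles.
\end{description}

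\section{Moduli spaces}\label{sec:moduli}

In this section we discard the inessential part of the level structure and cover the remaining stack by vector spaces.

Choose a coordinate $z$ with $p_n=\infty$, and put $\OO(m)=\OO(m\cdot\infty)$, so that $H^0(\OO(m))=R_m$. \emph{Until Section~\ref{ssec:end} we assume that $\alpha_i=1$ for $i<n$, and we write $\alpha=\alpha_n$.} Let $\cB_d$ be the stack of tuples $(V,v_1,\dots,v_n,\delta_n)$ with $\deg V=d$. It is smooth and connected. The vector $\delta_n$ determines an isomorphism $\det V\cong\OO(d)$, namely the one that matches $\delta_n$ with the value of $z^d$ at $\infty$. Let $\cB_d^{\ge c}$ be the open substack where both summands of $V$ have degree at least $c$.

\subsection{Very stable bundles}

Call $\OO(d_1)\oplus\OO(d_2)$ \emph{balanced} if $|d_1-d_2|\le1$. For $I\subset S$, let $V_I\subset V$ be the sheaf of sections whose value at each $p_i\in I$ lies in $\ell_i=\CC v_i$. Let $\cB_d^\circ\subset\cB_d$ be the locus where all the $V_I$ are balanced, including $V_\varnothing=V$.

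\begin{lem}\label{lem:vs}
The locus $\cB_d^\circ$ is open and dense, and it contains the very stable locus.
\end{lem}

\begin{proof}
The elementary transformation $V\mapsto V_I$ extends to an automorphism of $\Bun$, so each condition is open and dense. If $V_I$ is not balanced, there is a nonzero nilpotent map $\theta:V_I\to V_I\otimes\Omega^1_C$. Since $V\subset V_I(I)$, it extends to a map $V\to V_I\otimes\Omega^1_C(I)$. This is a logarithmic Higgs field on $V$. Its residues vanish outside $I$ and take values in $\ell_i$ at $p_i\in I$.
\end{proof}

\subsection{Bundles with a section}

Let $d=m+2$ with $m\ge0$. A nowhere vanishing section $s$ of $V$ gives an extension
\begin{equation}\label{eq:ext}
0\to\OO\xrightarrow{\ s\ }V\xrightarrow{\ s\wedge\ }\OO(m+2)\to0,
\end{equation}
whose class $\xi$ lies in $H^1(\OO(-m-2))=R_m^\vee$. These extensions have no automorphisms, so $R_m^\vee$ is the moduli space of triples $(V,s,\delta_n)$. Setting $v_i=s(p_i)$ defines a map
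\[
\pi:R_m^\vee\longrightarrow\cB_{m+2}.
\]
Multiplying $\delta_n$ by $t$ multiplies $\xi$ by $t$, and multiplying $s$ by $t$ multiplies $\xi$ by $t^{-2}$.

\begin{lem}\label{lem:pi}
The map $\pi$ is a connected submersion over $\cB_d^{\ge n}$. Over $\cB_d^{\ge n+1}\times U$ the same is true of the map that also records a point $x\in U$ and the line $\CC s(x)\subset V_x$.
\end{lem}

\begin{proof}
Let $Z$ be $S$ or $S\cup\{x\}$, so that $V(-Z)$ is globally generated. Then $H^1(V(-Z))=0$, and the sections with prescribed nonzero values on $Z$ form an affine bundle. Vanishing at a given point outside $Z$ is a condition of codimension two on them. So the nowhere vanishing sections form a nonempty open subset of each fiber.
\end{proof}

We need two formulas for $\xi$. First, let $V=\OO(d_1)\oplus\OO(d_2)$ and $s=(A,B)$. The splittings $(0,1/A)$ and $(-1/B,0)$ of \eqref{eq:ext} differ by $s/AB$. So if $A$ has $d_1$ distinct roots in $\CC$, Serre duality gives
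\begin{equation}\label{eq:xi}
\xi(f)=\sum_{A(y)=0}\res_y\frac{f\,dz}{AB}=\sum_{A(y)=0}\frac{f(y)}{A'(y)B(y)} .
\end{equation}
Second, for $x\in U$ consider multiplication by $z-x$ and its transpose,
\[
\mu:R_m\times U\to R_{m+1}\times U,\qquad r:R_{m+1}^\vee\times U\to R_m^\vee\times U .
\]
The transpose is pullback of extensions along $z-x:\OO(m+2)\to\OO(m+3)$. Therefore
\begin{equation}\label{eq:r}
r(V',s,x)=(V,s,x),\qquad\text{where }V=\{v\in V':v(x)\in\CC s(x)\}.
\end{equation}

\section{The symmetric power and its Fourier transform}\label{sec:sym}

In this section we define the sheaves $W_m$ and $\Phi_m$ and compute the rank of $\Phi_m$. From now on $m$ is sufficiently large in terms of $E$.

\subsection{The sheaf $W_m$}

Consider the open set of polynomials $f=f_m\prod_{j=1}^m(z-u_j)$ with $f_m\ne0$ and distinct roots $u_j\in U$. It carries the local system with fibers
\[
(\cK_{\alpha^{-1}})_{f_m}\otimes E_{u_1}\otimes\dots\otimes E_{u_m}.
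\]
This local system is irreducible, because $E^{\boxtimes m}$ is. Let $W_m$ be its minimal extension to $R_m$, and put $\Phi_m=\widehat{W_m}$. Both sheaves are simple, and $\Phi_m$ has monodromy $\alpha$ along the orbits of dilation.

Let $\overline E$ be the extension $R^0j_*E$ of $E$ across the finite points of $S$. Near $\infty$, use the same notation for $R^0j_*$ of $E\otimes(1/z)^*\cK_{\alpha^{-1}}$. At each point of $S$ the monodromy in question is not scalar and has the eigenvalue $1$. So the stalks of $\overline E$ on $S$ have dimension one.

\begin{lem}\label{lem:W}
The complex $W_m$ is a sheaf in degree zero, and its stalk at $0$ vanishes. Let $f\ne0$ vanish to order $k_x$ at $x\in C$, as a section of $\OO(m)$. Then the stalk at $f$ is isomorphic to $\bigotimes_x\Sym^{k_x}\overline E_x$, which has dimension $\prod_{x\in U}(k_x+1)$.
\end{lem}

\begin{proof}
The space $R_m-0$ is a $\Gm$-bundle over $\Sym^mC$. Near $f$ the base is a product of symmetric powers of small discs, and the leading coefficient is a unit times the product of the $1/u_j$ over the roots near $\infty$. On each disc $\overline E$ is a minimal extension. External products, direct images under finite surjections, and direct summands preserve minimal extensions. Hence $W_m$ is locally the product of the sheaves $(\mathrm{sym}_*\overline E^{\boxtimes k_x})^{\mathfrak S_{k_x}}$, which have the stated stalks.

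At the origin it suffices to show that $R\Gamma(R_m-0,W_m)=0$, for then extension by zero and direct image across $0$ coincide. If $\alpha\ne1$, the cohomology of each orbit of dilation vanishes. If $\alpha=1$, then $W_m$ is pulled back from the sheaf $(\mathrm{sym}_*\overline E^{\boxtimes m})^{\mathfrak S_m}$ on $\Sym^mC$. Since $E$ is irreducible, $H^0(C,\overline E)=H^2(C,\overline E)=0$. By the K\"unneth formula this sheaf has cohomology $\Lambda^mH^1(C,\overline E)$, which is zero for large $m$.
\end{proof}

\begin{lem}\label{lem:CG}
In the Grothendieck group of $R_m^\vee\times U$,
\begin{equation}\label{eq:three}
[r_!(\Phi_{m+1}\boxtimes\CC)]+[\Phi_m\boxtimes E]+[r^*(\Phi_{m-1}\boxtimes\det E)]=0 .
\end{equation}
\end{lem}

\begin{proof}
By (S3) it suffices to construct an exact sequence on $R_m\times U$,
\[
0\to\mu^*(W_{m+1}\boxtimes\CC)\xrightarrow{\ \iota_m\ }W_m\boxtimes E\to\mu_*(W_{m-1}\boxtimes\det E)\to0 .
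\]
The first two terms agree on a dense open set, and the second is $R^0j_*$ of its restriction to that set. This defines $\iota_m$. To define the next map, restrict along $\mu$, apply $\iota_{m-1}$, and use $E\otimes E\to\det E$. At $(f,x)$ with $f\neq 0$ and $k=k_x$, the sequence of stalks is the Clebsch--Gordan sequence
\[
0\to\Sym^{k+1}E_x\to\Sym^kE_x\otimes E_x\to\Sym^{k-1}E_x\otimes\det E_x\to0,
\]
tensored with the factors at the other points. At $f=0$ all the stalks vanish.
\end{proof}

\subsection{The rank}

\begin{prop}\label{prop:rank}
On $\pi^{-1}(\cB_{m+2}^\circ)$ the sheaf $\Phi_m$ is a local system of rank $2^{n-3}$.
\end{prop}

\begin{proof}
By (S2) it suffices to compute the Euler characteristic of the stalk at a point $\xi=(V,s,\delta_n)$ of this set. The complex $\xi_!W_m$ on $\CC$ is locally constant away from $0$. Its Euler characteristic at $0$ vanishes, because $\Gm$ acts freely on $\ker\xi-0$. A closed half plane punctured at $0$ has $\chi_c=-1$. Therefore
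\[
\chi(\Phi_{m,\xi})=(-1)^m\chi_c(\{\xi=1\},W_m).
\]

By Lemma~\ref{lem:W}, the dimension of the stalk of $W_m$ at $f\ne0$ is the number of factorizations $f=gg'$ with $g$ monic and all its roots in $U$. Fix such a $g$, of degree $k$. The polynomials $g'\in R_{m-k}$ with $\xi(gg')=1$ form an affine space, unless $g$ lies in
\[
Z_k=\{g\in R_k:\xi(gR_{m-k})=0\},
\]
in which case there are none. So $\chi_c(\{\xi=1\},W_m)$ is the sum, over $0\le k\le m$, of the Euler characteristic of the set of $g\in\PP(R_k)-\PP(Z_k)$ that vanish at no point of $S$.

The cohomology sequence of \eqref{eq:ext} identifies $Z_k$ with $H^0(V(k-m-2))$. It identifies the subspace vanishing on $I\subset S$ with $H^0(V_I(k-m-2))$. Since $V_I$ is balanced, this subspace has dimension $(2k-m-|I|)_+$, where $t_+=\max(t,0)$. The subspace of $R_k$ vanishing on $I$ has dimension $(k+1-|I|)_+$. As $\chi(\PP(Z))=\dim Z$, inclusion--exclusion gives
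\[
\chi_c(\{\xi=1\},W_m)=\sum_{k=0}^m\bigl(c(k+1)-c(2k-m)\bigr),\qquad c(j)=\sum_{I\subset S}(-1)^{|I|}(j-|I|)_+ .
\]
Now $\sum_jc(j)t^j=t(1-t)^{n-2}$. So the $c(j)$ sum to zero, and those with $j\equiv m\pmod2$ sum to $(-1)^{m-1}2^{n-3}$. For $m\ge n-1$ we get $\chi(\Phi_{m,\xi})=2^{n-3}$.
\end{proof}

\section{Descent}\label{sec:descent}

In this section we show that $\Phi_m$ is a pullback under $\pi$, and we identify its twist.

\subsection{Separation of variables}

Let $(\mathbb V,\nabla)$ be the regular singular connection with flat sections $E$. At each $p_i$ with $i<n$, choose a logarithmic extension whose residue is not scalar and has eigenvalues $0$ and $\lambda_i$. Thus $\beta_i=\exp(-2\pi\sqrt{-1}\lambda_i)$. Choose a rational section $\phi$ of $\mathbb V$ that is regular at these points and whose value there is nonzero and not an eigenvector of the residue. Writing $\phi'=\nabla_{\partial_z}\phi$, we have
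\begin{equation}\label{eq:ode}
\phi''+a\phi'+b\phi=0
\end{equation}
for some rational functions $a,b$. Near $p_i$ the sections $\phi$ and $(z-p_i)\phi'$ form a frame, so \eqref{eq:ode} is Fuchsian there with exponents $0$ and $\lambda_i$. Hence $a$ and $b$ have at most simple poles at $p_i$, and $\res_{p_i}a=1-\lambda_i$. We need to know nothing about their other poles.

The connection underlying $W_m$ has the rational section
\[
w=e(f_m)\otimes\phi(u_1)\otimes\dots\otimes\phi(u_m),
\]
where $e$ is a nonzero rational section of the connection underlying $\cK_{\alpha^{-1}}$. Let $M$ be the holonomic module generated by $w$ over the Weyl algebra of $R_m$. The connection is irreducible, so $M$ contains its minimal extension. By (S3), on a dense open subset of $R_m^\vee$ the module $\widehat M$ is a flat bundle generated by $w$, and \emph{its local system of flat sections contains $\Phi_m$}.

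For $G\in R_m$ define the Bezoutian
\[
\Bez_G(f)=\frac{f(z)G(z')-G(z)f(z')}{z-z'}=\sum_{j,k}c_{jk}(f)\,z^jz'^k .
\]
It is symmetric in $z,z'$ and linear in $f\in R_m$. Let $X_G$ be the vector field on $R_m^\vee$ whose value at $\xi$ is the functional $f\mapsto(\xi\otimes\xi)(\Bez_G(f))$.

\begin{prop}\label{prop:pde}
Suppose that $G$, $aG$ and $bG$ are polynomials of degree at most $m-2$. Then, in $\widehat M$,
\[
X_G\,w=\xi(2G'-aG)\,w .
\]
\end{prop}

\begin{proof}
Write $\partial_j=\partial/\partial f_j$, and let $\partial_g$ be the derivative in the constant direction $g\in R_m$. Fix a general $f$. For a root $u$ of $f$ put $g_u=f/(z-u)$. Lagrange interpolation at the roots of $f$ gives
\[
\Bez_G(f)=\sum_u\frac{G(u)}{f'(u)}\,g_u(z)g_u(z'),\qquad aG=\sum_u\frac{(aG)(u)}{f'(u)}\,g_u .
\]
The line $f+tg_u$ moves the root $u$ to $u-t$, and it fixes $f_m$ and the other roots. So at the point $f$ we have $\partial_{g_u}w=-\nabla_uw$ and $\partial_{g_u}^2w=\nabla_u^2w$, where $\nabla_u$ differentiates the factor $\phi(u)$. By \eqref{eq:ode},
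\[
\Bigl(\sum_{j,k}c_{jk}(f)\partial_j\partial_k-\partial_{aG}\Bigr)w
=\sum_u\frac{G(u)}{f'(u)}\bigl(\nabla_u^2+a(u)\nabla_u\bigr)w
=-\sum_u\frac{(bG)(u)}{f'(u)}\,w .
\]
The last sum is the sum of the residues of $bG\,dz/f$. It vanishes because $\deg bG\le m-2$.

On $\widehat M$ the operator on the left acts as
\[
\sum_{l,j,k}\frac{\partial}{\partial\xi_l}\circ c_{jk}(z^l)\,\xi_j\xi_k+\xi(aG)=X_G+\operatorname{div}X_G+\xi(aG).
\]
It remains to compute $\operatorname{div}X_G=2\sum_{l,k}c_{lk}(z^l)\xi_k$. For $G=z^\nu$, the coefficient of $z^l$ in $\Bez_G(z^l)$ is $-z'^{\,\nu-1}$ if $l<\nu$, and zero otherwise. Summing over $l$ and using linearity in $G$, we get $\operatorname{div}X_G=-2\xi(G')$.
\end{proof}

\subsection{Monodromy along lines}

Let $V=\OO(d_1)\oplus\OO(d_2)$, where $d_1+d_2=m+2$ and $d_1-d_2\in\{0,1\}$. Put $Y=H^0(V)=R_{d_1}\times R_{d_2}$. The sections $(A,B)$ that vanish somewhere form the irreducible hypersurface $\Sigma\subset Y$ cut out by the resultant $\Res(A,B)$. We have a dominant map $Y-\Sigma\to R_m^\vee$, along which we pull back $\Phi_m$ and $\widehat M$.

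Fix a polynomial $h$, independent of $m$, that clears the denominators of $a$ and $b$ and has a simple zero at each $p_i$ with $i<n$. Put $h_i=h/(z-p_i)$.

\begin{lem}\label{lem:lines}
\begin{itemize}
\item[(i)] On the line $t\mapsto(A,B+th)$ through a general point of $Y$, the monodromy of $\Phi_m$ is trivial.
\item[(ii)] Let $i<n$. On the line $t\mapsto(A,B+th_i)$ through a general point of the hyperplane $A(p_i)=0$, the monodromy of $\Phi_m$ around the zero of $(B+th_i)(p_i)$ is the scalar $\beta_i$.
\end{itemize}
\end{lem}

\begin{proof}
In case (i) put $Y_0=Y$ and $\eta=h$. In case (ii) put $Y_0=\{A(p_i)=0\}$ and $\eta=h_i$. In both cases $Y_0$ dominates $R_m^\vee$, since the automorphisms $(A,B)\mapsto(A+cB,B)$ do not change $\xi$. Let $\partial$ be the constant vector field $(0,\eta)$ on $Y_0$.

Fix a general point $(A,B)\in Y_0$ and put $G=A\eta$. Since $d_1$ is about $m/2$, Proposition~\ref{prop:pde} applies to $G$. Below, $y$ runs over the roots of $A$. As $G$ vanishes at these roots, $\Bez_G(f)$ vanishes at pairs of distinct roots and equals $-A'(y)\eta(y)f(y)$ at $(y,y)$. So \eqref{eq:xi} gives
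\[
(\xi\otimes\xi)(\Bez_G(f))=-\sum_y\frac{\eta(y)f(y)}{A'(y)B(y)^2}=\partial\bigl(\xi(f)\bigr).
\]
Thus at the point $(A,B)$ the vector $\partial$ maps to $X_G$. The same formula gives
\[
\xi(G')=\sum_y\frac{\eta(y)}{B(y)}=\partial\log\Res,
\qquad
\xi(aG)=
\begin{cases}
0&\text{in case (i)},\\
(1-\lambda_i)\,\partial\log B(p_i)&\text{in case (ii)}.
\end{cases}
\]
By Proposition~\ref{prop:pde} we have $\partial(\Theta^{-1}w)=0$, where
\[
\Theta=\Res^2\ \text{ in case (i)},\qquad\Theta=\Res^2\cdot B(p_i)^{\lambda_i-1}\ \text{ in case (ii)}.
\]

All the iterated derivatives of $\Theta^{-1}w$ in linear coordinates on $Y_0$ are then killed by $\partial$ as well. They span the general fiber of the pullback of $\widehat M$, because $w$ generates $\widehat M$ and $Y_0\dashrightarrow R_m^\vee$ is generically smooth. So on a general line in the direction $\partial$ they span the flat sections. In case (i) they are rational sections. In case (ii) they are rational sections multiplied by $B(p_i)^{-\lambda_i}$. This proves both statements for $\widehat M$, and hence for $\Phi_m$.
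\end{proof}

\subsection{The descended sheaf}

\begin{prop}\label{prop:descent}
For large $d=m+2$ there is a simple sheaf $F_d$ on $\cB_d$ with $\pi^*F_d\cong\Phi_m$ over $\cB_d^{\ge n}$. On $\cB_d^\circ$ it is a local system of rank $2^{n-3}$. It is equivariant for rescaling $v_i$, with monodromy $\beta_i/\alpha_i$, and for rescaling $\delta_n$, with monodromy $\alpha$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of automorphisms of $V$ with determinant one. Write $\cB_d^\circ=[Q/\Gamma]$, where $Q$ is open in $\bigoplus_iV_{p_i}$. Let $Y^\circ\subset Y$ be the preimage of $Q$ under $s\mapsto s|_S$. Then $Y^\circ\to Q$ is an affine bundle, and $\pi^{-1}(\cB_d^\circ)=(Y^\circ-\Sigma)/\Gamma$.

By Proposition~\ref{prop:rank}, $\Phi_m$ is a local system on $Y^\circ-\Sigma$. Along a line as in Lemma~\ref{lem:lines}(i) the value $s|_S$ is constant; at $\infty$ this holds because $\deg h<d_2$. So the line lies in $Y^\circ$. It meets $\Sigma$ transversally, since on it the resultant is a multiple of $\prod_y(B(y)+th(y))$, which has simple zeros. Therefore $\Phi_m$ has trivial monodromy around the irreducible divisor $\Sigma$. It extends to a local system on $Y^\circ$, which is the pullback of a local system on $Q$. By (S1) the $\Gamma$-equivariant structure passes to $Q$. We obtain an irreducible local system on $\cB_d^\circ$, and we let $F_d$ be its minimal extension. Over $\cB_d^{\ge n}$ the sheaves $\pi^*F_d$ and $\Phi_m$ are simple, by Lemma~\ref{lem:pi} and (S1). They agree on a dense open set, so they are isomorphic.

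Each rescaling is an action of $\Gm$ that preserves $\cB_d^\circ$. By Schur's lemma, the pullback of our irreducible local system under the action map is $\cK_c\boxtimes F_d$ for some $c$. This passes to minimal extensions, and makes $F_d$ equivariant because $\Gm$ is connected. It remains to find $c$.

Rescaling $\delta_n$ dilates $\xi$, which gives $c=\alpha$. For $i<n$, the line in Lemma~\ref{lem:lines}(ii) rescales $v_i=(0,B(p_i))$ and fixes the other $v_j$, which gives $c=\beta_i$. Rescaling all the $v_i$ by $t$ multiplies $\xi$ by $t^{-2}$, so it has monodromy $\alpha^{-2}$. Since $\alpha\prod_{i\le n}\beta_i=1$, the monodromy for $v_n$ is $\alpha^{-2}\prod_{i<n}\beta_i^{-1}=\beta_n/\alpha$.
\end{proof}

\section{Hecke eigensheaves}\label{sec:hecke}

In this section we prove the Hecke property and complete the proof of Theorem~\ref{thm:main}.

\subsection{The eigensheaf property}

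Let $\cH_d$ be the Hecke stack of pairs $(V\subset V',x)$ with $V\in\cB_d$. Besides $p:\cH_d\to\cB_{d+1}$ and the $\PP^1$-bundle $q:\cH_d\to\cB_d\times U$, it has the map
\[
p':\cH_d\to\cB_{d-1}\times U,\qquad(V\subset V',x)\mapsto(V'(-x),x).
\]
All three are connected submersions. Fix $x_0\in U$, and let $\tau:\cB_d\to\cB_{d+2}$ be the isomorphism $V\mapsto V(x_0)$.

\begin{prop}\label{prop:hecke}
For large $d$ we have $\tau^*F_{d+1}\cong F_{d-1}$, and $\sH(F_{d+1})\cong F_d\boxtimes E$ on $\cB_d^{\ge n+1}\times U$.
\end{prop}

\begin{proof}
Put $d=m+2$, and work over $\cB_d^{\ge n+1}\times U$. Consider the simple sheaves
\[
P=p^*F_{d+1},\qquad P'=p'^*(F_{d-1}\boxtimes\det E)
\]
on $\cH_d$. The bundles $V'$ and $V'(-x)$ that occur have summands of degree at least $n$, so Proposition~\ref{prop:descent} applies to them.

Pull the $\PP^1$-bundle $q$ back to $R_m^\vee\times U$. Over a point $(V,s,x)$ there is exactly one $V'$ in which $s$ acquires a zero, namely $V'=V+\OO\cdot s/(z-x)$. This defines a map $\sigma$ to $\cH_d$ with $q\sigma=\pi\times\mathrm{id}$, and $\sigma$ is a connected submersion by Lemma~\ref{lem:pi}. By \eqref{eq:r}, the complement of this section of the $\PP^1$-bundle is $r:R_{m+1}^\vee\times U\to R_m^\vee\times U$, and on it $P$ is $\Phi_{m+1}\boxtimes\CC$. Hence
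\[
[\sigma^*q^*q_*P]=[r_!(\Phi_{m+1}\boxtimes\CC)]+[\sigma^*P].
\]
Along $\sigma$ we have $V'(-x)=\{v\in V:v(x)\in\CC s(x)\}$. So \eqref{eq:r} also gives $\sigma^*P'\cong r^*(\Phi_{m-1}\boxtimes\det E)$. Substitute these two facts into \eqref{eq:three}. By (S1), $\sigma^*$ is injective on Grothendieck groups, and we obtain
\begin{equation}\label{eq:cancel}
\boxed{\,q^*\bigl([q_*P]+[F_d\boxtimes E]\bigr)=[P]-[P'].\,}
\end{equation}

At a general point, $P$ and $P'$ both have rank $2^{n-3}$. So \eqref{eq:cancel} shows that $q_*P$ has generic Euler characteristic $-2^{n-2}$. If $P$ were a pullback under $q$, this number would be $+2^{n-2}$. Thus $P$ is not a pullback. But by (S1), every simple sheaf that occurs on the left of \eqref{eq:cancel} is a pullback. So $[P]$ must cancel against $[P']$. We conclude that $P\cong P'$, and that both sides of \eqref{eq:cancel} vanish.

Since $P$ and $P'$ are minimal extensions, they are isomorphic on all of $\cH_d$. Restricting to $x=x_0$ and using (S1) gives $\tau^*F_{d+1}\cong F_{d-1}$. Again by (S1), $\sH(F_{d+1})=q_*P[1]$ is perverse. Its class is that of the simple sheaf $F_d\boxtimes E$, so the two are isomorphic.
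\end{proof}

Define $F_d$ for the remaining $d\in\mathbb Z$ by $F_d=\tau^*F_{d+2}$. The map $\tau$ commutes with the Hecke correspondence and with the rescalings, and it preserves the loci $\cB^\circ_d$. The open substacks $\tau^{-j}(\cB_{d+2j}^{\ge n+1})$ increase with $j$ and exhaust $\cB_d$. Over each of them, for large $j$, the sheaf $\sH(F_{d+1})$ is isomorphic to the simple sheaf $F_d\boxtimes E$. So $\sH(F_{d+1})$ is the minimal extension of its generic restriction, and
\begin{equation}\label{eq:hecke}
\sH(F_{d+1})\cong F_d\boxtimes E\qquad\text{on all of }\cB_d\times U,\text{ for every }d\in\mathbb Z .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:end}

We now drop the assumption that $\alpha_i=1$ for $i<n$.

\subsubsection{Twisting by a rank one local system}

Let $L$ be the rank one local system on $U$ with monodromy $\alpha_i$ around $p_i$ for $i<n$. Apply the preceding sections to $E\otimes L^{-1}$, for which $\alpha=\prod_{i\le n}\alpha_i$. The degree $d$ component of $\uBun$ is $\cB_d\times\Gm^{n-1}$, where the coordinate $t_i$ is the image of $\delta_i$ under $\det V\cong\OO(d)$. On this component define
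\[
\Aut_E=F_d\boxtimes\cK_{\alpha_1}\boxtimes\dots\boxtimes\cK_{\alpha_{n-1}} .
\]
In passing from $V$ to $V'$ on the Hecke stack, $t_i$ is multiplied by $p_i-x$. This multiplies the eigenvalue in \eqref{eq:hecke} by $L$, so
\begin{equation}\label{eq:final}
\sH(\Aut_E)\cong\Aut_E\boxtimes E .
\end{equation}
Rescaling $\delta_n$ by $t$ multiplies each $t_i$ by $t^{-1}$, so it has monodromy $\alpha\prod_{i<n}\alpha_i^{-1}=\alpha_n$. Parts (b) and (c) now follow from Proposition~\ref{prop:descent} and Lemma~\ref{lem:vs}.

\subsubsection{The other Hecke functors}

Iterating \eqref{eq:final} gives $\sH\sH(\Aut_E)\cong\Aut_E\boxtimes E\boxtimes E$. This sheaf is simple on each component, so the $\mathfrak S_2$-equivariant structures of the two sides agree up to a sign. By (S4), the anti-invariant part of the left side on the diagonal is $\sH^{\det}(\Aut_E)$, of generic rank $2^{n-3}$. With the sign $-1$ it would be $\Aut_E\boxtimes\Sym^2E$, of three times that rank. So the sign is $+1$.

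Transpositions generate $\mathfrak S_k$, so the $k$-fold iterate of \eqref{eq:final} is $\mathfrak S_k$-equivariant. Restricting to the diagonal and applying Young symmetrizers gives $\sH^\rho(\Aut_E)\cong\Aut_E\boxtimes\rho(E)$ for every irreducible polynomial representation $\rho$. Since $\sH^{\det}$ is invertible, the same holds for every irreducible $\rho$. This proves (a).

\subsubsection{Trivial determinant}

Suppose that $\det E$ is trivial. The degree $d$ component of $\uBun$ is a torsor over the component of parity $d$ of the corresponding stack of $PGL_2$-bundles. Its structure group is the torus $\Gm^n/\Gm$ of degree zero line bundles trivialized along $S$. This torus acts by $(v_i,\delta_i)\mapsto(c_iv_i,c_i^2\delta_i)$. By (b), the monodromy in $c_i$ is $\alpha_i\beta_i=1$, so each component of $\Aut_E$ descends.

The bundles $V$ and $V(x_0)$ have the same projectivization, and $\tau^*F_{d+2}\cong F_d$. So the descended sheaf depends only on the parity of $d$. The basic Hecke correspondence for $PGL_2$ pulls back to the one for $GL_2$, and \eqref{eq:final} descends by (S1). The argument with Young symmetrizers then covers all irreducible representations of $SL_2$. This completes the proof of Theorem~\ref{thm:main}.\qed

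\section{Summary}

The eigensheaf is characterized by the formula $\pi^*F_{m+2}\cong\widehat{W_m}$ over $\cB^{\ge n}_{m+2}$, for large $m$. Its rank is a sum of alternate binomial coefficients (Proposition~\ref{prop:rank}). Its descent and its twist are read from the exponents of the function $\Theta$ in Lemma~\ref{lem:lines}. Its Hecke property is the identity \eqref{eq:cancel}. The only hypotheses used are that $E$ is irreducible and that its local monodromies are not scalar. The case $n=5$ gives Corollary~\ref{cor:DP}.

\begin{thebibliography}{BBD82}

\bibitem[Ari01]{Ari}
D.~Arinkin, Orthogonality of natural sheaves on moduli stacks of $SL(2)$-bundles with connections on $\PP^1$ minus 4 points, \emph{Selecta Math.} 7 (2001), 213--239.

\bibitem[BBD82]{BBD}
A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).

\bibitem[Bry86]{Bry}
J.-L.~Brylinski, Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques, \emph{Ast\'erisque} 140--141 (1986), 3--134.

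\bibitem[DP19]{DP}
R.~Donagi and T.~Pantev, Parabolic Hecke eigensheaves, arXiv:1910.02357.

\bibitem[Dri83]{Dr83}
V.~Drinfeld, Two-dimensional $l$-adic representations of the fundamental group of a curve over a finite field and automorphic forms on $GL(2)$, \emph{Amer. J. Math.} 105 (1983), 85--114.

\bibitem[Dri87]{Dr87}
V.~Drinfeld, Two-dimensional $l$-adic representations of the Galois group of a global field of characteristic $p$ and automorphic forms on $GL(2)$, \emph{J. Soviet Math.} 36 (1987), 93--105.

\bibitem[DT23]{DT}
D.~Dinh and J.~Teschner, Classical limit of the geometric Langlands correspondence for $SL(2,\CC)$, arXiv:2312.13393.

\bibitem[F\ae r24]{Fae}
J.~F\ae rgeman, Motivic realization of rigid $G$-local systems on curves and tamely ramified geometric Langlands, arXiv:2405.18268.

\bibitem[FGV02]{FGV}
E.~Frenkel, D.~Gaitsgory and K.~Vilonen, On the geometric Langlands conjecture, \emph{J. Amer. Math. Soc.} 15 (2002), 367--417.

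\bibitem[Fre95]{Fre}
E.~Frenkel, Affine algebras, Langlands duality and Bethe ansatz, arXiv:q-alg/9506003.

\bibitem[Hei04]{Hei}
J.~Heinloth, Coherent sheaves with parabolic structure and construction of Hecke eigensheaves for some ramified local systems, \emph{Ann. Inst. Fourier} 54 (2004), 2235--2325.

\bibitem[KS90]{KS}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[Lau87]{Lau}
G.~Laumon, Correspondance de Langlands g\'eom\'etrique pour les corps de fonctions, \emph{Duke Math. J.} 54 (1987), 309--359.

\bibitem[Mat25]{Mat}
Y.~Matsubara, Cohomology of vector bundles on the moduli space of parabolic connections on $\PP^1$ minus 5 points, arXiv:2510.12578.

\bibitem[MV07]{MV}
I.~Mirkovi\'c and K.~Vilonen, Geometric Langlands duality and representations of algebraic groups over commutative rings, \emph{Ann. of Math.} 166 (2007), 95--143.

\bibitem[Skl89]{Skl}
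E.~Sklyanin, Separation of variables in the Gaudin model, \emph{J. Soviet Math.} 47 (1989), 2473--2488.

\bibitem[uB19]{uB}
N.~uit de Bos, An explicit geometric Langlands correspondence for the projective line minus four points, arXiv:1906.03240.

\end{thebibliography}

\end{document}
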